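\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The continuity method on elliptic surfaces]{A short proof of the convergence of the continuity method on minimal elliptic K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Y. Zhang and Z. Zhang that the continuity method collapses a minimal elliptic K\"ahler surface of Kodaira dimension one to its canonical model. An explicit barrier yields uniform convergence of the potentials on the whole surface, with no previous $L^\infty$ estimate. One Schauder induction then gives the convergence of both the metrics and the rescaled fiber metrics, in $C^\infty$ away from the singular fibers.
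\end{abstract}

\maketitle

\section{Introduction}
The continuity method of La Nave and Tian \cite{LT} (see also Rubinstein \cite{Ru}) is an elliptic counterpart of the K\"ahler-Ricci flow. Its limit on a minimal elliptic surface was determined by Y. Zhang and Z. Zhang \cite{ZZ}. The purpose of this note is to give a simpler proof of their theorem.

Throughout, $X$ is a minimal elliptic K\"ahler surface of Kodaira dimension one, and $f:X\to\Sigma$ is the pluricanonical fibration onto its canonical model, a smooth projective curve. We write $X_s=f^{-1}(s)$. Let $s_1,\ldots,s_k$ be the critical values of $f$, let $m_i$ be the multiplicity of $X_{s_i}$, and put $\Sigma_{reg}=\Sigma\setminus\{s_1,\ldots,s_k\}$ and $X_{reg}=f^{-1}(\Sigma_{reg})$. The curve $\Sigma$ carries the generalized K\"ahler-Einstein current $\chi_\infty$ of Song and Tian \cite{ST}. It is a smooth metric on $\Sigma_{reg}$ and satisfies
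\[
\Ric(\chi_\infty)=-\chi_\infty+\omega_{WP}+2\pi\sum_{i=1}^k\frac{m_i-1}{m_i}[s_i],
\]
where $\omega_{WP}$ is the Weil-Petersson form. Its definition is recalled in \eqref{KE} below.

Given any K\"ahler metric $\omega_0$ on $X$, the equation of the continuity method,
\begin{equation}\label{cm}
(1+t)\omega(t)=\omega_0-t\Ric(\omega(t)),
\end{equation}
has a unique K\"ahler solution for every $t\ge0$ by \cite{LT}. We prove the following.

\begin{thm}\label{main}
In this setting, as $t\to\infty$,
\begin{itemize}
\item[(1)] $\omega(t)\to f^*\chi_\infty$ as currents on $X$ and in $C^\infty_{loc}(X_{reg},\omega_0)$;
\item[(2)] for each $s\in\Sigma_{reg}$, the metrics $(1+t)\omega(t)|_{X_s}$ converge in $C^\infty$ to the flat metric in the class $[\omega_0|_{X_s}]$.
\end{itemize}
Furthermore, the metric completion $(X_\infty,d_\infty)$ of $(\Sigma_{reg},\chi_\infty)$ has these properties:
\begin{itemize}
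\item[(3)] it is a compact length space homeomorphic to $\Sigma$;
\item[(4)] it is the Gromov-Hausdorff limit of $(X,\omega(t))$ as $t\to\infty$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{ZZ}, except that the local convergence in (1) is obtained there in $C^{1,\alpha}$. Smooth convergence was known for the analogous problems for Ricci-flat metrics \cite{GTZ,HT} and the K\"ahler-Ricci flow \cite{FZ}.

Let us place the proof among the existing ones. The Gromov-Hausdorff convergence was extended to $X$ of any dimension over a curve by Y. Zhang \cite{Zh}. Bases of higher dimension were studied by Fu, Guo and Song \cite{FGS}, Song, Tian and Z. Zhang \cite{STZ} and Sz\'ekelyhidi \cite{Sz}. Recent counterparts for the flow and for constant scalar curvature metrics are in \cite{LTZ,FL}. The arguments of \cite{ZZ,Zh,FGS} start from a uniform bound for the potentials, which comes from Moser iteration or from pluripotential theory \cite{DP,EGZ}. The limit is identified afterwards, and the convergence of the rescaled fiber metrics is a further step, based on the method of Tosatti, Weinkove and Yang \cite{TWY}. In \cite{ZZ}, part (3) also relies on estimates from \cite{ST,He} that use Kodaira's classification of singular fibers; \cite{Zh} replaces these by a computation of fiber integrals on a resolution.

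Two observations shorten the proof.

First, all that we need to know about a singular fiber is the \L ojasiewicz inequality $|df|\ge c|f|^{1-\beta}$, with $\beta>0$. It implies (3). It also shows that a cone metric of small angle on $\Sigma$, whose potential is bounded, dominates the degeneration of the equation. Consequently the maximum principle bounds the potentials and proves their uniform convergence on $X$ at the same time (Lemma \ref{C0}). The barrier is a modification of the one in \cite[Section 6.2]{ST}, which combines a cut-off semi-flat potential with a logarithmic pole and requires an $L^\infty$ bound beforehand. The conical term is what removes that requirement.

Second, we stretch the fibers, as in \cite{GTZ,HT,ZZ}, but differentiate the equation only along the \emph{unstretched} coordinate fields. A single induction then proves (1) and (2) (Proposition \ref{Ck}). It replaces the fiberwise oscillation estimate, the estimates of $t$-derivatives, the sharp trace estimate and the Calabi estimate of \cite{ZZ}.

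The use of the Schwarz lemma follows \cite{ST}, and the volume comparison argument for (4) is that of \cite{ZZ}. Besides the existence of $\omega(t)$ and $\chi_\infty$ and basic facts on curves in surfaces, we quote only the Chern-Lu inequality, the Evans-Krylov and linear elliptic estimates, and the Bishop-Gromov inequality.

Section \ref{local} contains the proof of (1) and (2), and Section \ref{global} that of (3) and (4).

\section{Estimates and local convergence}\label{local}
We omit $f^*$ when pulling back functions and forms from $\Sigma$. The pluricanonical map provides a K\"ahler metric $\chi$ on $\Sigma$ and a smooth volume form $\Omega$ on $X$ with $\ddb\log\Omega=\chi$. Put
\[
\ep=\frac1t,\qquad \omega=(1+\ep)\omega(t),\qquad \varphi=\log\frac{\omega^2}{\ep\,\Omega}.
\]
Then \eqref{cm} reads $\Ric(\omega)=\ep\omega_0-\omega$, so that
\begin{equation}\label{MA}
\omega=\ep\omega_0+\chi+\ddb\varphi,\qquad \omega^2=\ep e^{\varphi}\Omega,\qquad \Ric(\omega)\ge-\omega.
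\end{equation}
Note that $(1+t)\omega(t)=\ep^{-1}\omega$. From now on $\ep$ is small, and constants $C$ are independent of $\ep$.

Solving the Poisson equation on each smooth fiber, with mean value zero, gives $\rho\in C^\infty(X_{reg})$ such that $\omega_{SF}=\omega_0+\ddb\rho$ restricts to a flat metric on each smooth fiber. The logarithm of $F=\Omega/(2\omega_{SF}\wedge\chi)$ is harmonic on these fibers, so $F$ is a function on $\Sigma_{reg}$. The current of Song and Tian \cite[Section 3]{ST} is defined by
\begin{equation}\label{KE}
\chi_\infty=\chi+\ddb\psi=Fe^{\psi}\chi,\qquad \psi\in C^0(\Sigma)\cap C^\infty(\Sigma_{reg}).
\end{equation}
Thus on $X_{reg}$ we have
\begin{equation}\label{limit}
2\omega_{SF}\wedge\chi_\infty=e^\psi\Omega.
\end{equation}
We will often use two facts of linear algebra. The product of a $(1,1)$-form with a $(1,1)$-form from the base depends only on the restriction of the former to the fibers. A real $(1,1)$-form on $X_{reg}$ is positive if it is positive on the fibers and has positive square.

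Near each $s_i$ we fix a holomorphic coordinate $s$ centered at $s_i$. The first lemma is the \L ojasiewicz inequality \cite{Lo}, together with its consequence for $\chi_\infty$.

\begin{lem}\label{loj}
We have $\chi_\infty\ge C^{-1}\chi$ on $\Sigma_{reg}$. There is $\beta\in(0,1)$ such that, over a punctured neighborhood of each $s_i$,
\begin{equation}\label{growth}
\Omega\le C|s|^{2\beta-2}\,\omega_0\wedge\chi,\qquad \chi_\infty\le C|s|^{2\beta-2}\chi.
\end{equation}
\end{lem}

\begin{proof}
Regard $s$ as a function near $X_{s_i}$. The first inequality in \eqref{growth} says that $|ds|_{\omega_0}\ge C^{-1}|s|^{1-\beta}$. Blow up points until the fiber has normal crossings, and call the resulting map $\pi$. The new fiber is covered by finitely many charts in which $\pi^*s=z_1^{a_1}z_2^{a_2}$. At a point where $s\neq0$, let $z_j$ be the smallest in modulus of the coordinates with $a_j>0$. Then $|z_j|^{a_1+a_2}\le|s|$, and hence
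\[
C|ds|_{\omega_0}\ge\Big|\frac{\partial\,\pi^*s}{\partial z_j}\Big|=\frac{a_j|s|}{|z_j|}\ge|s|^{1-\frac1{a_1+a_2}}.
\]
So any sufficiently small $\beta$ works.

The forms $\omega_0$ and $\omega_{SF}$ give a smooth fiber the same area, so their restrictions agree at some point of it. At that point $F=\Omega/(2\omega_0\wedge\chi)$. Therefore $F\ge C^{-1}$ on $\Sigma_{reg}$ and $F\le C|s|^{2\beta-2}$ near $s_i$. Since $\psi$ is bounded, the assertions on $\chi_\infty$ follow from \eqref{KE}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{C0}
As $\ep\to0$, $\varphi\to\psi$ uniformly on $X$.
\end{lem}

\begin{proof}
Choose $b_1,b_2\in C^\infty(\Sigma_{reg})$ equal to $|s|^\beta$ and $\log|s|$, respectively, near each $s_i$. Both satisfy $\ddb b_j\ge-C\chi$ on $\Sigma_{reg}$. So we can fix $c>0$ such that, for all $0<\eta\le c$,
\[
b=cb_1+\eta b_2\qquad\text{satisfies}\qquad\theta:=\chi+\ddb b>0\quad\text{on }\Sigma_{reg}.
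\]
The function $b$ is bounded above uniformly in $\eta$ and tends to $-\infty$ at each $s_i$. Near $s_i$ the metric $\theta$ is independent of $\eta$, and $\theta\ge C^{-1}|s|^{\beta-2}\chi$. By \eqref{growth}, both $\chi_\infty/\theta$ and $\Omega/(\omega_0\wedge\theta)$ are $O(|s|^\beta)$ there.

Fix $\delta\in(0,\frac14)$. By the last remark there is a neighborhood $U$ of $\{s_1,\ldots,s_k\}$, independent of $\eta$, such that
\begin{equation}\label{U}
\delta\theta\ge2\chi_\infty,\qquad 2\delta\,\omega_0\wedge\theta\ge e^\psi\Omega\qquad\text{over }U\cap\Sigma_{reg}.
\end{equation}
Take $\kappa\in C_c^\infty(\Sigma_{reg})$ with $0\le\kappa\le1$ and $\kappa=1$ outside $U$. The form $\omega_\kappa=\omega_0+\ddb(\kappa\rho)$ is smooth on $X$, and on each smooth fiber it agrees with the positive form $(1-\kappa)\omega_0+\kappa\omega_{SF}$. On $X_{reg}$ set
\[
H_\pm=\varphi-\psi\mp\delta(\psi-b)-\ep\kappa\rho,\qquad
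\chi_\pm=(1\pm\delta)\chi_\infty\mp\delta\theta,\qquad
\xi_\pm=\chi_\pm+\ep\omega_\kappa .
\]
Then $\ddb H_\pm=\omega-\xi_\pm$. We claim that
\begin{equation}\label{claim}
2\omega_\kappa\wedge\chi_+\le(1+\delta)e^\psi\Omega,\qquad
2\omega_\kappa\wedge\chi_-\ge(1-\delta)e^\psi\Omega.
\end{equation}
With $\omega_{SF}$ in place of $\omega_\kappa$, these inequalities hold on all of $X_{reg}$, by \eqref{limit} and $\theta>0$. With $\omega_0$ in place of $\omega_\kappa$, they hold over $U\cap\Sigma_{reg}$ by \eqref{U}, since there $\chi_+\le0$ and $\chi_-\ge\delta\theta$. Taking the convex combination with weights $\kappa$ and $1-\kappa$ proves the claim.

Now let $\ep$ be so small that $\ep|\omega_\kappa^2|\le\delta e^\psi\Omega$ and $\ep|\kappa\rho|\le\delta$ on $X$. This condition does not involve $\eta$. Since $\xi_\pm^2=\ep(2\omega_\kappa\wedge\chi_\pm+\ep\omega_\kappa^2)$, we get from \eqref{claim}
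\[
\xi_+^2\le(1+2\delta)\ep e^\psi\Omega,\qquad \xi_-^2\ge(1-2\delta)\ep e^\psi\Omega.
\]
In particular $\xi_->0$, as it is positive on the fibers.

At the singular fibers $H_+\to-\infty$, so $H_+$ attains its maximum in $X_{reg}$. At that point $0<\omega\le\xi_+$, and \eqref{MA} gives $e^{\varphi-\psi}\le1+2\delta$. Likewise $H_-$ attains its minimum in $X_{reg}$, at a point where $\omega\ge\xi_->0$ and hence $e^{\varphi-\psi}\ge1-2\delta$. Because $|\psi|$ and $b$ are bounded above, it follows that $H_+\le C\delta$ and $H_-\ge-C\delta$ everywhere, with $C$ independent of $\delta,\eta,\ep$. Thus
\[
|\varphi-\psi|\le\delta(C-b)\qquad\text{on }X_{reg}.
\]
Letting $\eta\to0$ gives $|\varphi-\psi|\le C\delta$ on $X_{reg}$, and by continuity on $X$.
\end{proof}

We turn to the local estimates. Let $B\Subset\Sigma_{reg}$ be a small disc with coordinate $s$. Over a neighborhood of $\overline B$, the surface $X$ is the quotient of the product with $\mathbb C$ by the lattices $\mathbb Z+\tau(s)\mathbb Z$, where $\tau$ is holomorphic and $\operatorname{Im}\tau>0$ (see \cite[Section V.9]{BHPV}). Write the coordinate on $\mathbb C$ as $w=x_1+\tau(s)x_2$, with $x_1,x_2$ real. Then $(s,x)$ identifies $f^{-1}(B)$ with $B\times\mathbb R^2/\mathbb Z^2$.

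\begin{lem}\label{inv}
In the coordinates $(s,x)$, the coefficients of $\omega_{SF}$ are independent of $x$.
\end{lem}

\begin{proof}
Let $g_{j\bar l}$ be the coefficients of $\omega_{SF}$ in the holomorphic coordinates $(s,w)$. As the fibers are flat, $g_{w\bar w}$ depends only on $s$. As $\omega_{SF}$ is closed, $\partial_w\partial_{\bar w}g_{j\bar l}=\partial_j\partial_{\bar l}g_{w\bar w}$ also depends only on $s$. The coefficients of $\omega_{SF}$ in $(s,x)$ are periodic in $x$, and $dw=dx_1+\tau\,dx_2+x_2\tau'ds$, so $g_{j\bar l}$ grows at most quadratically in $w$. By Liouville's theorem, $g_{j\bar l}(s,\cdot)$ is a polynomial in $w,\bar w$. Hence the coefficients in $(s,x)$ are polynomials in $x$, and periodic polynomials are constant.
\end{proof}

Over $B$ we put
\[
\hat\omega=\chi_\infty+\ep\omega_{SF},\qquad v=\varphi-\psi-\ep\rho.
\]
By Lemma \ref{C0}, $v\to0$ uniformly. By \eqref{MA} and \eqref{limit},
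\begin{equation}\label{eqv}
\omega=\hat\omega+\ddb v,\qquad \log\frac{\omega^2}{\hat\omega^2}=v+h,\qquad
h=\ep\rho-\log\Big(1+\frac{\ep\,\omega_{SF}^2}{2\omega_{SF}\wedge\chi_\infty}\Big).
\end{equation}
The function $h$ and all its derivatives in $(s,x)$ are $O(\ep)$.

We call $(s,y)$, with $y=\sqrt\ep\,x$, the \emph{stretched coordinates} on the universal cover $B\times\mathbb R^2$ of $f^{-1}(B)$. The functions $s$ and $y_1+\tau(s)y_2$ are holomorphic coordinates. So in stretched coordinates the complex structure is independent of $\ep$ and invariant under translations in $y$. By Lemma \ref{inv},
\begin{equation}\label{model}
\hat\omega=\chi_\infty+a\,dy_1\wedge dy_2+\sqrt\ep\,(dy_1\wedge\mu_1+dy_2\wedge\mu_2)+\ep\nu,
\end{equation}
where the function $a>0$ and the forms $\mu_1,\mu_2,\nu$ are smooth on $\overline B$ and independent of $\ep$. At $\ep=0$ the right side is positive on the fibers and has positive square. Hence, for small $\ep$, the forms $\hat\omega$ are translation invariant K\"ahler metrics which are uniformly equivalent to the Euclidean metric of $(s,y)$ and have uniformly bounded derivatives of each order. In particular their curvature is uniformly bounded.

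\begin{lem}\label{C2}
Over each disc $B'\Subset B$ we have $C^{-1}\hat\omega\le\omega\le C\hat\omega$.
\end{lem}

\begin{proof}
We use the Chern-Lu inequality (see \cite{Y}). It states that if $\Ric(\omega)\ge-\omega$ and $\sigma$ is the pullback by a holomorphic map of a K\"ahler metric with bisectional curvature at most $C$, then
\begin{equation}\label{CL}
\Delta_\omega\log\tr_\omega\sigma\ge-1-C\tr_\omega\sigma\qquad\text{wherever }\tr_\omega\sigma>0.
\end{equation}

First take $\sigma=\chi$ on $X$. Since $\Delta_\omega\varphi\le2-\tr_\omega\chi$, for a large constant $A$ we have
\[
\Delta_\omega(\log\tr_\omega\chi-A\varphi)\ge\tr_\omega\chi-C.
\]
As $\varphi$ is uniformly bounded, the maximum principle gives $\tr_\omega\chi\le C$ on $X$.

Next choose $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B'$. Where $\zeta>0$ we have $\ddb\log\zeta^2\ge-C\zeta^{-2}\chi$, so $\Delta_\omega\log\zeta^2\ge-C\zeta^{-2}$ by the first step. Now take $\sigma=\hat\omega$ in \eqref{CL}. Since $\Delta_\omega v=2-\tr_\omega\hat\omega$, for large $A$ we have
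\[
\Delta_\omega\big(\log(\zeta^2\tr_\omega\hat\omega)-Av\big)\ge\tr_\omega\hat\omega-C\zeta^{-2}.
\]
The function in parentheses attains its maximum in $f^{-1}(\{\zeta>0\})$, and there $\zeta^2\tr_\omega\hat\omega\le C$. As $v$ is uniformly bounded, $\omega\ge C^{-1}\hat\omega$ over $B'$. The upper bound follows because $\omega^2\le C\hat\omega^2$ by \eqref{eqv}.
\end{proof}

For a multi-index $I$, let $Z^I$ be the corresponding product of the unstretched coordinate fields
\[
\partial_{\operatorname{Re}s},\qquad\partial_{\operatorname{Im}s},\qquad
\partial_{x_1}=\sqrt\ep\,\partial_{y_1},\qquad\partial_{x_2}=\sqrt\ep\,\partial_{y_2}.
\]
In stretched coordinates these fields have constant coefficients, bounded by $1$. We denote by $C_*^{l,\alpha}$ the H\"older norms taken in stretched coordinates. Since $\partial_{y_j}=\ep^{-1/2}\partial_{x_j}$,
\begin{equation}\label{h}
\|Z^Ih\|_{C^1_*(B\times\mathbb R^2)}\le C_I\sqrt\ep\qquad\text{for every }I.
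\end{equation}

\begin{prop}\label{Ck}
For each disc $B'\Subset B$ and each $I$, we have $\|Z^Iv\|_{C^2_*(B'\times\mathbb R^2)}\to0$ as $\ep\to0$.
\end{prop}

\begin{proof}
Fix a disc $B''$ with $B'\Subset B''\Subset B$. We show by induction on $|I|$ that, for some $\alpha\in(0,1)$, $Z^Iv$ is uniformly bounded in $C_*^{2,\alpha}$ over every compact subset of $B''$. Interior estimates are applied on balls of fixed size in $(s,y)$. By translation invariance, their constants do not depend on the $y$-coordinate of the center.

For $I=0$ we use the complex Evans-Krylov theorem \cite[Theorem 3.1]{Bl}. It bounds a smooth strictly plurisubharmonic function $u$ in $C^{2,\alpha}$ in the interior, for some $\alpha>0$, in terms of bounds for $\|u\|_{C^1}$, $\Delta u$ and $\|\log\det(u_{j\bar l})\|_{C^1}$. Locally write $\hat\omega=\ddb\Phi$ with $\Phi$ uniformly bounded in every $C^l_*$, and take $u=\Phi+v$ in the holomorphic coordinates $(s,y_1+\tau(s)y_2)$. The function $u$ is bounded, and so is its Euclidean Laplacian by Lemma \ref{C2}. Hence $u$ is bounded in $C^1_*$ on a smaller ball. By \eqref{eqv} and \eqref{h}, so is $\log\det(u_{j\bar l})$. This gives the bound for $v$ in $C^{2,\alpha}_*(B''\times\mathbb R^2)$.

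Let $|I|\ge1$. By \eqref{model}, equation \eqref{eqv} has the form
\[
G(\sqrt\ep,s,Dv,D^2v)=v+h,
\]
where $D$ denotes derivatives in $(s,y)$ and $G$ is a fixed smooth function. By Lemma \ref{C2} and the case $I=0$, the arguments of $G$ stay in a compact subset of its domain. The linearization of the left side is $\Delta_\omega$, which is uniformly elliptic with coefficients bounded in $C^\alpha_*$. Applying $Z^I$ gives
\[
\Delta_\omega(Z^Iv)=Z^Iv+Z^Ih+Q_I,
\]
where $Q_I$ is a fixed smooth function of $\sqrt\ep$, $s$ and the $D^jZ^Jv$ with $j\le2$ and $|J|<|I|$. By the induction hypothesis, $Q_I$ and $Z^Iv$ are bounded in $C^\alpha_*$. By \eqref{h}, so is $Z^Ih$. The interior Schauder estimate \cite[Theorem 6.2]{GT} completes the induction.

In particular all derivatives of $v$ in $(s,x)$ are locally uniformly bounded. Since $v\to0$ uniformly, interpolation shows that each $Z^Iv\to0$ uniformly over compact subsets of $B''$. Interpolating once more, now with the $C^{2,\alpha}_*$ bound, proves the proposition.
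\end{proof}

\begin{rem}
The term $\ep\rho$ in $h$ is in general unbounded in $C^3_*$. Bootstrapping with all the stretched derivatives therefore stops after one step, at a $C^{1,\alpha}$ bound for the metric. The fields $Z^I$ avoid this loss by \eqref{h}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
Convergence as currents follows from \eqref{MA} and Lemma \ref{C0}. By Proposition \ref{Ck}, $v\to0$ in $C^\infty_{loc}(f^{-1}(B))$. So $\omega-\chi_\infty=\ep\omega_{SF}+\ddb v$ tends to zero in the same topology, which proves (1).

On a fiber $X_s$ with $s\in B$ we have
\[
(1+t)\omega(t)|_{X_s}-\omega_{SF}|_{X_s}=\ep^{-1}\ddb(v|_{X_s}).
\]
The coefficient of $dx_1\wedge dx_2$ on the right is a linear combination of the functions $\ep^{-1}\partial_{x_j}\partial_{x_l}v=\partial_{y_j}\partial_{y_l}v$, with weights depending only on $\tau(s)$. By Proposition \ref{Ck}, these functions tend to zero with all their $x$-derivatives. This proves (2).
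\end{proof}

The case $I=0$ of Proposition \ref{Ck} also gives $\omega\ge(1-o(1))\hat\omega$. Since $\omega_{SF}\ge-C\chi_\infty$ over $B$, we conclude that
\begin{equation}\label{lower}
\omega\ge(1-o(1))\chi_\infty\qquad\text{uniformly on compact subsets of }X_{reg}.
\end{equation}

\section{Diameter bounds and Gromov-Hausdorff convergence}\label{global}
We begin with the limit space. For small $r>0$, let $D_r^i=\{|s|<r\}$ be the coordinate disc at $s_i$, and let $D_r=\bigcup_iD_r^i$.

\begin{prop}\label{completion}
The distance of $(\Sigma_{reg},\chi_\infty)$ extends to a distance $d_\infty$ on $\Sigma$ which induces the usual topology, and $\diam(\overline{D^i_r},d_\infty)\le Cr^\beta$. Part (3) of Theorem \ref{main} holds with $X_\infty=\Sigma$.
\end{prop}

\begin{proof}
Two points of $\{0<|s|\le r\}$ are joined by a radial segment and a circular arc. By \eqref{growth}, these have total $\chi_\infty$-length at most $Cr^\beta$. So the distance extends to a continuous pseudodistance $d_\infty$ on $\Sigma$ satisfying the diameter bound. It separates points because $\chi_\infty\ge C^{-1}\chi$. The identity $\Sigma\to(\Sigma,d_\infty)$ is then a continuous bijection from a compact space to a metric space, hence a homeomorphism. Thus $(\Sigma,d_\infty)$ is compact and contains $\Sigma_{reg}$ as a dense subset, so it is the completion. The completion of a length space is a length space.
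\end{proof}

Let $d_\ep$ be the distance of $(X,\omega)$, and put
\[
d(p,q)=d_\infty(f(p),f(q)),\qquad K_r=f^{-1}(\Sigma\setminus D_r).
\]
We will show that $d_\ep\to d$ uniformly. Below, $o(1)$ refers to $\ep\to0$ with $r$ fixed, and is uniform in the points.

\begin{lem}\label{GH1}
On $X\times X$ we have $d\le d_\ep+o(1)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a minimal geodesic of $\omega$ from $p$ to $q$. Along $\gamma$, the function $d(p,\cdot)$ takes every value in $[0,d(p,q)]$. The values taken over $\overline{D_r}$ lie in $k$ intervals of length at most $Cr^\beta$. The rest of $\gamma$ is a countable union of arcs in $K_r$. On each arc, the oscillation of $d(p,\cdot)$ is at most the $\chi_\infty$-length of the projected arc. By \eqref{lower},
\[
d(p,q)\le Cr^\beta+(1+o(1))\,d_\ep(p,q).
\]
Since $d$ is bounded and $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{GH2}
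On $K_r\times K_r$ we have $d_\ep\le d+o(1)$.
\end{lem}

\begin{proof}
Fix $p,q\in K_r$ and a smooth curve in $\Sigma_{reg}$ from $f(p)$ to $f(q)$. Lift it to a curve starting at $p$, and continue to $q$ inside the fiber of $q$. By Theorem \ref{main} (1), the $\omega$-length of this fixed path tends to the $\chi_\infty$-length of the original curve. Hence $\limsup_{\ep\to0}d_\ep(p,q)\le d(p,q)$. This is uniform in $p$ and $q$: since $\omega\le C\omega_0$ on $K_{r/2}$, the functions $d_\ep-d$ are equicontinuous on the compact set $K_r\times K_r$.
\end{proof}

\begin{lem}\label{GH3}
For every $\delta>0$ there is $r>0$ such that $K_r$ is $\delta$-dense in $(X,d_\ep)$ for all small $\ep$.
\end{lem}

\begin{proof}
Let $L=\diam(\Sigma,d_\infty)+1$. By Lemma \ref{GH2}, for each $r$ we have $\diam(K_r,d_\ep)<L$ once $\ep$ is small. Suppose that some $p\in X$ has $R=d_\ep(p,K_r)\ge\delta$. The open ball of radius $R$ about $p$ misses $K_r$, and the ball of radius $R+L$ contains $K_r$. Put $V(R)=\int_0^R\sinh^3u\,du$. By \eqref{MA}, the uniform bound for $\varphi$ and the Bishop-Gromov inequality,
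\[
\frac{\int_{K_r}\Omega}{C\int_{X\setminus K_r}\Omega}\le\frac{\int_{K_r}\omega^2}{\int_{X\setminus K_r}\omega^2}\le\frac{V(R+L)}{V(R)}\le\sup_{R'\ge\delta}\frac{V(R'+L)}{V(R')}<\infty,
\]
where $C$ is independent of $r$ and $\ep$. The supremum depends only on $\delta$ and $L$. The left side tends to infinity as $r\to0$, because the singular fibers have measure zero. So there is no such $p$ if $r$ is chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Given $\delta>0$, take $r$ as in Lemma \ref{GH3}. For $p,q\in X$, choose $p',q'\in K_r$ with $d_\ep(p,p')\le\delta$ and $d_\ep(q,q')\le\delta$. By Lemma \ref{GH1}, $d(p,p')$ and $d(q,q')$ are at most $\delta+o(1)$. Lemma \ref{GH2} then gives
\[
d_\ep(p,q)\le2\delta+d(p',q')+o(1)\le4\delta+d(p,q)+o(1).
\]
Together with Lemma \ref{GH1}, this shows that $d_\ep\to d$ uniformly on $X\times X$. In particular the diameters are uniformly bounded, and the distance $(1+\ep)^{-1/2}d_\ep$ of $\omega(t)$ also converges uniformly to $d$. So the surjection $f:(X,\omega(t))\to(\Sigma,d_\infty)$ has distortion tending to zero, which proves Gromov-Hausdorff convergence.
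\end{proof}

\end{document}
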